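\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Op}{\operatorname{Op}_h}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{cor}[lem]{{\sc Corollary}}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title[Defect measures and maximal $L^\infty$ growth]
{A short proof of the defect measure bound\\ for quasimodes with maximal $L^\infty$ growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galkowski proved that a quasimode can saturate H\"ormander's $L^\infty$ bound only if its defect
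measure has an absolutely continuous part on the flowout of a point, and he bounded the sup norm by
an integral of the square root of the density of that part. We give a short proof of both results
for the same class of operators. The quasimode is restricted to a hypersurface, rescaled to its
wavelength, and replaced by a weak limit. The argument needs no decomposition into tubes, no covering
lemma and no propagator, and it yields the optimal constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed smooth Riemannian manifold of dimension $n$. By work of Avakumovi\'c, Levitan
and H\"ormander \cite{Ava,Lev,Ho68}, solutions of
\begin{equation}\label{e:eig}
(-\Delta_g-\lambda^2)u_\lambda=0,\qquad \|u_\lambda\|_{L^2}=1,
\end{equation}
obey $\|u_\lambda\|_{L^\infty}\le C\lambda^{\frac{n-1}{2}}$ for large $\lambda$. Zonal harmonics on
the sphere grow at exactly this rate. Galkowski \cite{Gal} determined how the $L^2$ mass of any
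sequence with this growth must be distributed in phase space. The purpose of this note is to give a
simpler proof of his theorem.

We work in the semiclassical setting of \cite{Gal}; the notation is collected in
Appendix~\ref{a:notation}. The parameter $h$ runs through a sequence tending to $0$, and we write $u$
for a family $u_h$. Let $P\in\Psi^m(M)$ have a real principal symbol $p$ with
\begin{equation}\label{e:p}
\partial_\xi p\neq0\quad\text{on}\quad\Sigma:=\{p=0\}.
\end{equation}
A \emph{quasimode for $P$} is a family with $Pu=o_{L^2}(h)$ and $\|u\|_{L^2}=1$. It is
\emph{compactly microlocalized} if $u=\Op(\chi)u+O_{C^\infty}(h^\infty)$ for some
$\chi\in\Cc(T^*M)$, and it has \emph{defect measure} $\mu$ if
\[
\langle\Op(b)u,u\rangle\longrightarrow\int b\,d\mu\qquad\text{for all }b\in\Cc(T^*M).
\]

Let $G_t=\exp(tH_p)$. (If this flow is incomplete, formulas involving $G_t$ are understood on its
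domain.) For $x_0\in M$ put
\[
\Sigma_{x_0}:=\Sigma\cap T^*_{x_0}M,\qquad \Lambda_{x_0}:=\bigcup_{t\in\R}G_t(\Sigma_{x_0}).
\]
We give $T^*M$ the Sasaki metric. We write $\vol$ for the induced volume on $\Sigma_{x_0}$, and
$\Hn_{x_0}$, $\mu_{x_0}$ for the restrictions to $\Lambda_{x_0}$ of $n$-dimensional Hausdorff measure
and of $\mu$. By \eqref{e:p}, $\Lambda_{x_0}$ is a countable union of $n$-dimensional submanifolds.
Thus $\Hn_{x_0}$ is $\sigma$-finite and there is a unique Lebesgue decomposition
\begin{equation}\label{e:leb}
\mu_{x_0}=\rho_{x_0}+f\,d\Hn_{x_0},\qquad \rho_{x_0}\perp\Hn_{x_0},\qquad
0\le f\in L^1(\Lambda_{x_0},\Hn_{x_0}).
\end{equation}

The main theorem of \cite{Gal} is the following.

\begin{theo}\label{t:main}
Let $P\in\Psi^m(M)$ have a real principal symbol satisfying \eqref{e:p}, and let $u$ be a compactly
microlocalized quasimode for $P$ with defect measure $\mu$. If
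\[
\limsup_{h\to0}h^{\frac{n-1}{2}}\|u\|_{L^\infty}>0,
\]
then there are $x_0\in M$ and $x(h)\to x_0$ such that
$\limsup_{h\to 0}h^{\frac{n-1}{2}}|u(x(h))|>0$ and $f\neq0$ in \eqref{e:leb}. Both terms in
\eqref{e:leb} inherit $G_t$ invariance from $\mu$.
\end{theo}

It follows from a local estimate, which is \cite[Theorem 2]{Gal} with the unspecified dimensional
constant $C_n$ replaced by $(2\pi)^{\frac{1-n}{2}}$.

\begin{theo}\label{t:local}
Let $P\in\Psi^m(M)$ have a real principal symbol satisfying \eqref{e:p}, and let $u$ be a compactly
microlocalized quasimode for $P$ with defect measure $\mu$. Fix $x_0\in M$ and define $f$ by
\eqref{e:leb}. Then for every $r(h)=o(1)$,
\begin{equation}\label{e:main}
\limsup_{h\to0}h^{\frac{n-1}{2}}\|u\|_{L^\infty(B(x_0,r(h)))}
\le(2\pi)^{\frac{1-n}{2}}\int_{\Sigma_{x_0}}\sqrt{f}\,
\sqrt{\frac{|\nu(H_p)|}{|\partial_\xi p|_g}}\;d\vol .
\end{equation}
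Here $\nu$ is a unit conormal to $\Sigma_{x_0}$ in $\Lambda_{x_0}$ and
$|\partial_\xi p|_g=|\partial_\xi p\cdot\partial_x|_g$. In particular, the left side vanishes if
$\mu_{x_0}\perp\Hn_{x_0}$. Both terms in \eqref{e:leb} inherit $G_t$ invariance from $\mu$.
\end{theo}

\begin{rem}\label{r:conv}
Two points in these statements need comment.
\begin{enumerate}
\item The set $\Sigma_{x_0}$ is $\Hn$-null, and the values of $f$ on it are taken along the flow, as
in \cite[Section 3]{Gal}. By Lemma~\ref{l:box}, for almost every $q\in\Sigma_{x_0}$ the function
$t\mapsto f(G_t(q))$ agrees almost everywhere near $t=0$ with a continuous function. The value of
that function at $t=0$ is $f(q)$.
\item The invariance of $\mu$ is treated in \cite{Gal} as part of the setting. It holds whenever $P$
is formally self-adjoint up to $o(h)$ (Lemma~\ref{l:transport}), but it does not follow from the
reality of $p$ alone. For example, let $Z$ be the zonal harmonics on the sphere, whose defect measure
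$\mu_Z$ is invariant and absolutely continuous on the flowout of the pole \cite[Section 4]{GT}. If
$\phi$ is smooth, real and nonconstant, then $e^{\phi}Z$ is annihilated by
$e^{\phi}(-h^2\Delta_g-1)e^{-\phi}$, and its defect measure $e^{2\phi}\mu_Z$ is not invariant. This is
why the invariance assertions are phrased as above. All the other assertions, including
\eqref{e:main}, are proved without any self-adjointness assumption.
\end{enumerate}
\end{rem}

For the Laplacian, Theorem~\ref{t:local} makes the constant in the injectivity radius bound of
\cite{Gal} explicit.

\begin{cor}\label{c:inj}
Solutions of \eqref{e:eig} satisfy
\[
\limsup_{\lambda\to\infty}\lambda^{\frac{1-n}{2}}\|u_\lambda\|_{L^\infty}
\le(2\pi)^{\frac{1-n}{2}}\Big(\frac{\vol(S^{n-1})}{2\inj(M)}\Big)^{1/2}.
\]
Equality holds for the zonal harmonics on $S^n$. Hence the constant in \eqref{e:main} cannot be
lowered.
\end{cor}

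\subsection{Relation with previous results}

Geometric conditions for maximal growth were found by Sogge--Zelditch and Sogge--Toth--Zelditch
\cite{SZ02,STZ,SZ16}. Galkowski--Toth \cite{GT} brought defect measures into the problem, with a
condition on the support of $\mu_{x_0}$. Theorems~\ref{t:main} and~\ref{t:local} were then proved in
\cite{Gal}. That paper also derives from them the criteria involving recurrent directions and
dissipative points, and constructs quasimodes with prescribed defect measure; we do not revisit those
parts. Canzani--Galkowski \cite[Theorem 6]{CG19} extended Theorem~\ref{t:local} to averages over
submanifolds, and their proof specializes to a second proof for a point.

The proofs in \cite{Gal,CG19} have a common plan. One first estimates the part of $u$ microlocalized to
a thin tube of bicharacteristics. In \cite{Gal} this uses flow-invariant cutoffs, propagation of
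singularities, and a Sobolev inequality adapted to the tube. One then isolates the singular part of
$\mu_{x_0}$ in tubes of small total cross-section, covers the rest using the Besicovitch--Federer
lemma, and shows that the resulting sums are controlled by $\int\sqrt f$ as the radius shrinks. The
alternative sketched for the Laplacian in \cite[Section 4]{Gal} uses the wave parametrix together with
the same tubes. With $h$-dependent radii, this plan becomes the method of geodesic beams \cite{CG21},
which gives rates of improvement that our argument does not.

\subsection{Comments on the proof}

We replace the tube estimate, both coverings and the limiting argument by one observation
(Lemma~\ref{l:point}). Let $w$ be a family on $\R^d$, bounded in $L^2$ and with frequencies
$O(h^{-1})$, and let $V$ be a weak limit of $h^{d/2}w(y_h+hz)$, where $y_h\to0$. Since norms can only
drop in a weak limit, $|\widehat V|^2d\eta$ is bounded by the defect measure of $w$ on the fiber over
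$0$. As $|\widehat V|^2$ is a function, it is then bounded by the density $F$ of the absolutely
continuous part. So the singular part drops out at no cost, and Fourier inversion gives
$(2\pi)^{d/2}|V(0)|\le\int\sqrt F$.

We apply this with $d=n-1$ to the restriction of $u$ to a hypersurface transverse to the flow. The
equation serves only to identify the defect measure of that restriction with the flux of $\mu$
(Lemmas~\ref{l:box} and~\ref{l:slice}). A finite partition of unity in $\xi$, fixed once and for all,
provides the transversality.

The ingredients have the following sources. Factoring $p$ and treating one coordinate as time is the
method of Koch--Tataru--Zworski \cite{KTZ}, on which \cite{Gal} is also based. The product structure
of $\mu$ in a flow box is used in \cite[Section 3]{Gal} and \cite[Section 2]{CGT}. The equicontinuity
in Lemma~\ref{l:slice} is the usual device for Wigner measures of evolution equations, see
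Lions--Paul \cite{LP}. Taking weak limits after rescaling is the basic step of profile
decompositions, see G\'erard \cite{Ge96,Ge98}. Finally, Lemma~\ref{l:point} is a sharp form of the
remark in \cite[Section 1.2]{Gal} that a family concentrating at one point of phase space is
$o(h^{-d/2})$ in $L^\infty$. Our contribution is to combine these ideas so that no tubes are needed.
No result of \cite{Gal,CG19} is used in the proofs.

\section{Consequences of Theorem~\ref{t:local}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose a subsequence along which $h^{\frac{n-1}{2}}\|u\|_{L^\infty}$ is bounded below and maximum
points $x(h)$ of $|u|$ converge to some $x_0$. Put $x(h)=x_0$ for the remaining $h$. By
\eqref{e:main} with $r(h)=d(x(h),x_0)+h$, we have $f>0$ on a subset of $\Sigma_{x_0}$ of positive
volume. By Remark~\ref{r:conv}(1) and Fubini's theorem, $f\ne0$ in $L^1(\Lambda_{x_0},\Hn_{x_0})$. The
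invariance assertion is part of Theorem~\ref{t:local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:inj}]
Take $h=\lambda^{-1}$ and $P=\frac12(-h^2\Delta_g-1)$. Then $u_\lambda$ is compactly microlocalized by
ellipticity, $G_t$ is the unit speed geodesic flow on $\Sigma=S^*M$, and
$|\nu(H_p)|=|\partial_\xi p|_g=1$. Pass to a subsequence which realizes the upper limit, has a defect
measure $\mu$, and has maximum points converging to some $x_0$. By Lemmas~\ref{l:transport}
and~\ref{l:box}, $\mu$ is invariant and, for small $\e>0$,
\[
\mu\Big(\bigcup_{0\le t<\e}G_t(\Sigma_{x_0})\Big)\ge\e\int_{\Sigma_{x_0}}f\,d\vol .
\]
No geodesic loop is shorter than $2\inj(M)$, so the sets $G_t(\Sigma_{x_0})$, $|t|<\inj(M)$, are
disjoint. Invariance therefore gives $2\inj(M)\int f\,d\vol\le1$, and the bound follows from
\eqref{e:main} and Cauchy--Schwarz.

On $S^n$ the injectivity radius is $\pi$. The square of a normalized zonal harmonic at its pole is the
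dimension of the eigenspace divided by $\vol(S^n)$, which is asymptotic to
$(2\pi)^{-n}\vol(S^{n-1})\lambda^{n-1}$. This is the case of equality.
\end{proof}

\section{Dynamical and measure theoretic preliminaries}

From now on $P$, $u$, $\mu$ and $x_0$ are as in Theorem~\ref{t:local}. We start with the standard
transport equation, keeping the term that appears when $P\neq P^*$.

\begin{lem}\label{l:transport}
There is a real $c\in C^\infty(T^*M)$ such that
\begin{equation}\label{e:transport}
\int(H_pb+cb)\,d\mu=0,\qquad b\in\Cc(T^*M).
\end{equation}
If $P-P^*=o_{\Psi^{m-1}}(h)$, then one can take $c=0$, and $\mu$ is $G_t$ invariant. Whenever $\mu$ is
invariant, so are $\rho_{x_0}$ and $f\,d\Hn_{x_0}$.
\end{lem}

\begin{proof}
Since $p$ is real, $\frac ih(P^*-P)$ is a symmetric element of $\Psi^{m-1}$. It has a real principal
symbol $c_h$, bounded in $S^{m-1}$, and $c_h\to c$ in $C^\infty_{\mathrm{loc}}$ along a subsequence.
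For $B=\Op(b)$ we have $P^*B-BP=[P,B]+(P^*-P)B$, so
\[
\tfrac ih\big(\langle Bu,Pu\rangle-\langle BPu,u\rangle\big)
=\langle\Op(H_pb+c_hb)u,u\rangle+O(h).
\]
The left side tends to $0$, which proves \eqref{e:transport}. If $P-P^*=o(h)$, then $c=0$ and
$\frac{d}{dt}\int b\circ G_t\,d\mu=0$.

Finally, $G_t$ is a diffeomorphism preserving $\Lambda_{x_0}$ and the class of $\Hn$-null sets. If
$\mu$ is invariant, $G_t$ thus carries \eqref{e:leb} to another Lebesgue decomposition of $\mu_{x_0}$.
By uniqueness it preserves each term.
\end{proof}

Fix coordinates $x=(x_1,x')$ with $x_0=0$ and $g_{ij}(0)=\delta_{ij}$, and let $\xi=(\xi_1,\xi')$ be
the dual coordinates. On $\Sigma_{x_0}$, the measure $\vol$ is then Euclidean surface measure and
$|\partial_\xi p|_g$ is the Euclidean length $|\partial_\xi p|$. Fix also
$0\le\theta\in\Cc((-1,1))$ with $\int\theta=1$, and put $\theta_\delta(s)=\delta^{-1}\theta(s/\delta)$.
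The next lemma describes the flux of $\mu$ through $\{x_1=0\}$.

\begin{lem}\label{l:box}
Let $q_0\in\Sigma_{x_0}$ and $\partial_{\xi_1}p(q_0)\ne0$. There are a neighborhood $W\subset T^*M$ of
$q_0$ and a finite measure $\mu_S$ on $S:=\Sigma\cap W\cap\{x_1=0\}$ such that
\begin{equation}\label{e:flux}
\lim_{\delta\to0}\int\theta_\delta(x_1)\,b\,d\mu=\int_S\frac{b}{|\partial_{\xi_1}p|}\,d\mu_S,
\qquad b\in C_c(W).
\end{equation}
On $\Sigma_{x_0}\cap W$, the function $f$ is well defined in the sense of Remark~\ref{r:conv}(1), and
the restriction of $\mu_S$ to this set has absolutely continuous part $f\,|\nu(H_p)|\,d\vol$.
\end{lem}

\begin{proof}
Since $H_px_1=\partial_{\xi_1}p$, the flow is transverse to $\{x_1=0\}$ at $q_0$. Choose a small flow
box: a relatively compact open set $W\ni q_0$ on which $|\partial_{\xi_1}p|$ is bounded below and for
which $(t,q)\mapsto G_t(q)$ is a diffeomorphism from $(-\e,\e)\times S$ onto $\Sigma\cap W$. Recall
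that $\mu$ is supported in $\Sigma$. In these coordinates $H_p=\partial_t$.

Put $\gamma(t,q)=\exp\int_0^tc(G_s(q))\,ds$. Applying \eqref{e:transport} to $\gamma^{-1}b$ shows that
$\partial_t(\gamma^{-1}\mu)=0$ in the sense of distributions. Hence
\begin{equation}\label{e:product}
\mu=\gamma(t,q)\,dt\,d\mu_S(q)\quad\text{on }\Sigma\cap W,\qquad\gamma(0,q)=1,
\end{equation}
for a finite measure $\mu_S$. Insert this in the left side of \eqref{e:flux} and, for fixed $q$, change
variables from $t$ to $x_1$. The inner integral is uniformly bounded and tends to
$b(q)/|\partial_{\xi_1}p(q)|$, so \eqref{e:flux} follows by dominated convergence.

Now restrict \eqref{e:product} to the submanifold $(-\e,\e)\times(\Sigma_{x_0}\cap W)$, which is
contained in $\Lambda_{x_0}$. On it, $\Hn$ is the Riemannian volume $J(t,q)\,dt\,d\vol(q)$, where
$J>0$ is smooth. Moreover $J(0,q)$ is the length of the component of $H_p$ orthogonal to
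$\Sigma_{x_0}$, that is, $J(0,q)=|\nu(H_p)|$. Write $\mu_S=f_0\,d\vol+\sigma$ on $\Sigma_{x_0}\cap W$,
with $\sigma\perp\vol$. Then $\gamma\,dt\,d\sigma\perp\Hn$, so uniqueness of the Lebesgue
decomposition gives
\[
f(G_t(q))=\gamma(t,q)f_0(q)/J(t,q)\quad\text{for almost every }(t,q).
\]
The right side is continuous in $t$ and equals $f_0/|\nu(H_p)|$ at $t=0$.
\end{proof}

\section{$L^\infty$ estimates on a transversal hypersurface}

This section concerns functions on Euclidean space. We call a family $w$ on $\R^d$ \emph{band limited}
if it is bounded in $L^2$ and $w=\zeta(hD)w$ for some $\zeta\in\Cc(\R^d)$ independent of $h$. A hat
denotes the unitary Fourier transform, without $h$. (For $n=1$ we use $d=0$, where $\R^0$ is a point
of measure one.)

\subsection{Point values}

\begin{lem}\label{l:point}
Let $w$ be band limited on $\R^d$ with defect measure $\omega$. Let $F(\eta)\,d\eta$ be the absolutely
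continuous part of the restriction $\omega_0$ of $\omega$ to the fiber $T_0^*\R^d=\R^d_\eta$. If
$y_h\to0$, then
\[
\limsup_{h\to0}\,(2\pi h)^{d/2}|w(y_h)|\le\int_{\R^d}\sqrt F\,d\eta .
\]
\end{lem}

\begin{proof}
The functions $V_h(z)=h^{d/2}w(y_h+hz)$ are bounded in $L^2$, and their Fourier transforms are
supported in a fixed compact set $K$. Pass to a subsequence which realizes the upper limit and along
which $V_h\rightharpoonup V$ weakly in $L^2$. By Fourier inversion,
\begin{equation}\label{e:inversion}
(2\pi h)^{d/2}w(y_h)=\int_K\widehat V_h\,d\eta\longrightarrow\int_K\widehat V\,d\eta .
\end{equation}
It is therefore enough to prove that $|\widehat V|^2\le F$ almost everywhere.

Let $\beta,\psi\in\Cc(\R^d)$ be real, with $\psi(0)=1$. Since $\psi(y_h+hz)\to1$ pointwise and
boundedly, $\beta(D)[\psi(y_h+h\,\cdot)V_h]\rightharpoonup\beta(D)V$. Undoing the scaling and using the
weak lower semicontinuity of the norm, we get
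\[
\int\beta^2|\widehat V|^2\,d\eta\le\lim_{h\to0}\|\beta(hD)(\psi w)\|_{L^2}^2
=\int\beta(\eta)^2\psi(y)^2\,d\omega(y,\eta).
\]
Replace $\psi$ by $\psi(\cdot/\e)$ and let $\e\to0$. The right side tends to
$\int\beta^2d\omega_0$. As $\beta$ is arbitrary, $|\widehat V|^2d\eta\le\omega_0$ as measures. Off the
Lebesgue null set that carries the singular part of $\omega_0$, this reads
$|\widehat V|^2d\eta\le F\,d\eta$.
\end{proof}

\subsection{Restriction to a hypersurface}

For a function $v$ on $\R^n$ we write $v(s)=v(s,\cdot)$ for its restriction to $\{x_1=s\}$.

\begin{lem}\label{l:slice}
Let $v$ be band limited on $\R^n$ with defect measure $\tilde\mu$, and suppose that
\begin{equation}\label{e:evolution}
\big(hD_{x_1}-a(x,hD_{x'})\big)v=O_{L^2}(h)
\end{equation}
for a real $a\in\Cc(\R^n\times\R^{n-1})$. If $s_h\to0$, then $v(s_h)$ is band limited on $\R^{n-1}$,
and for $b\in\Cc(T^*\R^{n-1})$,
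\begin{equation}\label{e:slice}
\lim_{h\to0}\langle b(x',hD_{x'})v(s_h),v(s_h)\rangle
=\lim_{\delta\to0}\int\theta_\delta(x_1)\,b(x',\xi')\,d\tilde\mu .
\end{equation}
\end{lem}

\begin{proof}
Put $A=a(s,x',hD_{x'})$. Then \eqref{e:evolution} says that $\partial_sv=\frac ihAv+R$ with $R$ bounded
in $L^2(\R^n)$. Let $B=b(x',hD_{x'})$, where we also allow $b=1$, and put
$E_b(s)=\langle Bv(s),v(s)\rangle$. This function is smooth because $v$ is band limited, and
\[
E_b'=\tfrac ih\langle(BA-A^*B)v,v\rangle+\langle BR,v\rangle+\langle Bv,R\rangle .
\]
Since $a$ is real, $BA-A^*B=O(h)$ on $L^2(\R^{n-1})$, uniformly in $s$. Therefore
\begin{equation}\label{e:energy}
|E_b'(s)|\le C_b\|v(s)\|\big(\|v(s)\|+\|R(s)\|\big).
\end{equation}
For $b=1$ this bounds $E_1'$ in $L^1(\R)$. As $E_1$ is integrable, $\sup_s\|v(s)\|\le C$, and so
$v(s_h)$ is band limited. Returning to \eqref{e:energy}, we see that $E_b'$ is bounded in $L^2(\R)$.
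Thus $|E_b(s)-E_b(s_h)|\le C_b|s-s_h|^{1/2}$, uniformly in $h$. Averaging against $\theta_\delta(s)$
gives
\[
\big|E_b(s_h)-\langle\theta_\delta(x_1)Bv,v\rangle_{L^2(\R^n)}\big|\le C_b(\delta+|s_h|)^{1/2}.
\]
For fixed $\delta$, the inner product tends to $\int\theta_\delta(x_1)b\,d\tilde\mu$ as $h\to0$; here a
cutoff in $\xi_1$ may be inserted because $v$ is band limited. Letting $h\to0$ and then $\delta\to0$
shows that both limits in \eqref{e:slice} exist and are equal.
\end{proof}

\section{Proof of Theorem~\ref{t:local}}

The invariance assertion was proved in Lemma~\ref{l:transport}. For \eqref{e:main}, let
$x(h)=(s_h,y_h)\to0$ be a maximum point of $|u|$ on the closure of $B(x_0,r(h))$.

\subsection{Localization}

By \eqref{e:p} and the implicit function theorem, each point of $T^*_{x_0}M$ has a product neighborhood
$U\times\Omega\subset\R^n_x\times\R^n_\xi$ of one of two types:
\begin{enumerate}
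\item[(a)] $p\neq0$ on $U\times\Omega$;
\item[(b)] after a permutation of the coordinates, $U\times\Omega$ lies in a set $W$ as in
Lemma~\ref{l:box}, and
\begin{equation}\label{e:factor}
\xi_1-a(x,\xi')=e(x,\xi)\,p(x,\xi)\quad\text{on }U\times\Omega,
\end{equation}
where $e$ is smooth and $a\in\Cc(\R^n\times\R^{n-1})$ is real.
\end{enumerate}
Let $K\subset\R^n$ be the compact set in \eqref{e:compact}, and cover $\{0\}\times K$ by finitely many
such neighborhoods $U_j\times\Omega_j$. Choose $0\le\chi_j\in\Cc(\Omega_j)$ with $\sum_j\chi_j\le1$
everywhere and $\sum_j\chi_j=1$ near $K$. Choose a real $\varphi\in\Cc(\bigcap_jU_j)$ with small
support and equal to $1$ near $0$. By \eqref{e:compact},
\[
u(x(h))=\sum_j[\chi_j(hD)\varphi u](x(h))+O(h^\infty).
\]
So it suffices to prove, for each $\chi=\chi_j$, that the band limited family $v=\chi(hD)\varphi u$
satisfies
\begin{equation}\label{e:piece}
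\limsup_{h\to0}\,(2\pi h)^{\frac{n-1}{2}}|v(x(h))|
\le\int_{\Sigma_{x_0}}\chi\,\sqrt{\frac{f\,|\nu(H_p)|}{|\partial_\xi p|}}\;d\vol .
\end{equation}

\subsection{The estimate for one piece}

In case (a), $\chi\varphi$ is a smooth multiple of $p$, so $v=O_{L^2}(h)$ by \eqref{e:divide}. Fourier
inversion and Cauchy--Schwarz give $\|v\|_{L^\infty}\le Ch^{-n/2}\|v\|_{L^2}=o(h^{\frac{1-n}{2}})$, and
\eqref{e:piece} holds.

In case (b), the operator $(hD_{x_1}-a(x,hD_{x'}))\chi(hD)\varphi$ has principal symbol
$e\chi\varphi\,p$ by \eqref{e:factor}. Hence \eqref{e:divide} shows that $v$ satisfies
\eqref{e:evolution}. With respect to $L^2(\R^n,dx)$, the defect measure of $v$ is $\kappa^2\mu$, where
\[
\kappa=\chi(\xi)\,\varphi(x)\,(\det g_{ik}(x))^{-1/4}\in\Cc(W),\qquad \kappa(0,\xi)=\chi(\xi).
\]
By Lemma~\ref{l:slice} and \eqref{e:flux}, the family $w=v(s_h)$ is band limited on $\R^{n-1}$. Its
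defect measure $\omega$ is the image of
\[
\kappa^2\,|\partial_{\xi_1}p|^{-1}\mu_S
\]
under the projection $(x,\xi)\mapsto(x',\xi')$.

The part of $S$ over $x'=0$ is $\Sigma_{x_0}\cap W$. By \eqref{e:factor}, $\Sigma_{x_0}\cap\Omega$ is an
open piece of the graph $\xi_1=a(0,\xi')$, and on this graph
$d\vol=|\partial_\xi p|\,|\partial_{\xi_1}p|^{-1}d\xi'$. By Lemma~\ref{l:box}, the absolutely continuous
part of $\omega$ on the fiber over $x'=0$ therefore has density
\[
F=\chi^2\,\frac{f\,|\nu(H_p)|\,|\partial_\xi p|}{|\partial_{\xi_1}p|^{2}}
\]
on the projection of $\Sigma_{x_0}\cap\Omega$, and $F=0$ elsewhere. In other words,
\[
\sqrt F\,d\xi'=\chi\,\sqrt{\frac{f\,|\nu(H_p)|}{|\partial_\xi p|}}\;d\vol .
\]
Since $v(x(h))=w(y_h)$, Lemma~\ref{l:point} with $d=n-1$ gives \eqref{e:piece}. Summing over $j$ proves
Theorem~\ref{t:local}.\qed

\appendix
\section{Semiclassical notation}\label{a:notation}

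We use only the basic calculus of \cite[Chapters 4, 5, 14]{Zw}. On $\R^d$ we write
\[
b(x,hD)w(x)=(2\pi h)^{-d}\iint e^{\frac ih\langle x-y,\xi\rangle}b(x,\xi)w(y)\,dy\,d\xi .
\]
If $a$ and $b$ are bounded with all their derivatives, then $a(x,hD)$ is uniformly bounded on $L^2$,
and in operator norm
\[
a(x,hD)b(x,hD)=(ab)(x,hD)+O(h),\qquad a(x,hD)^*=\bar a(x,hD)+O(h).
\]
The constants depend on finitely many derivatives of the symbols. If one factor of the product has
compact support, the other may have any finite order.

On $M$, we write $S^m$ for the symbols of order $m$, $\Psi^m(M)$ for the corresponding semiclassical
operators, and $\Op$ for a quantization. That $P\in\Psi^m(M)$ has principal symbol $p$ means that
$P-\Op(p)\in h\Psi^{m-1}$, with $p$ independent of $h$. The rules above hold for $\Op$, which agrees to
leading order with the Euclidean quantization in any chart. For $b\in\Cc(T^*M)$ one also has
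$\frac ih[P,\Op(b)]=\Op(H_pb)+O_{L^2\to L^2}(h)$. Every family bounded in $L^2$ has a subsequence with
a defect measure, which is a finite positive measure.

Let $u$ be a compactly microlocalized quasimode for $P$. Then its defect measure is a probability
measure with compact support in $\Sigma$. We use two more consequences of the calculus, for cutoffs
$\varphi\in\Cc$ supported in a fixed compact part of a chart. First, operators with disjoint
microsupports compose to $O(h^\infty)$, so there is a compact $K\subset\R^n$, independent of $\varphi$,
such that
\begin{equation}\label{e:compact}
(1-\chi(hD))\varphi u=O_{L^\infty}(h^\infty)\quad\text{if }\chi\in\Cc(\R^n)
\text{ equals $1$ near }K.
\end{equation}
Second, let $Q$ be an operator on $\R^n$ and $e$ a smooth symbol with compact support over the chart.
Then
\begin{equation}\label{e:divide}
Q\varphi=(ep)(x,hD)+O_{L^2\to L^2}(h)\quad\Longrightarrow\quad Q\varphi u=O_{L^2}(h),
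\end{equation}
because $\Op(ep)u=\Op(e)Pu+O_{L^2}(h)$.

\end{document}
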